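\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ci}{\mathbb C}
\newcommand{\Ri}{\mathbb R}
\newcommand{\Zi}{\mathbb Z}
\newcommand{\Ai}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\begin{center}
{\Large\bf Prescribing the eigenvalues and Jordan chains\\[2mm]
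of the Laplacian by a local Robin condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\Ri^d$, with $d\ge2$, be a bounded connected open set with smooth boundary, and let $\Sigma$ be any non-empty open part of the boundary. We prove that the spectrum of the Laplacian in an arbitrary left half-plane, together with the number and the lengths of all Jordan chains, can be prescribed freely by a local Robin condition whose coefficient is smooth, complex valued and supported in $\Sigma$. In particular, the half-plane can be emptied, so that the heat semigroup decays at any given rate.
\end{abstract}

\section{Introduction}\label{S1}

The Dirichlet-to-Neumann map $D(\lambda)$ turns the spectral problem for a Robin realization $A_B$ of an elliptic operator into a problem for the function $\lambda\mapsto D(\lambda)-B$ on the boundary. Behrndt and ter Elst \cite{BE} proved that, away from the Dirichlet spectrum, the Jordan chains of $A_B$ correspond exactly to the Jordan chains of this function in the sense of Keldysh. An abstract version is in \cite{BEG}, and constant complex Robin parameters are studied in \cite{BKL}. These results start from a given boundary condition. They leave open which eigenvalues and which Jordan chains can actually occur.

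We answer this question, in any left half-plane, for the Laplacian with a local boundary condition. Let $\Omega\subset\Ri^d$, with $d\ge2$, be a bounded connected open set with $C^\infty$-boundary $\Gamma$. For $\beta\in L_\infty(\Gamma)$ let
\[
A_\beta f=-\Delta f,\qquad
\dom A_\beta=\{f\in H^1(\Omega):\Delta f\in L_2(\Omega)\text{ and }\gamma_Nf=\beta\Tr f\},
\]
where $\gamma_N$ is the outward normal derivative. This operator is m-sectorial and has compact resolvent. For real $\beta$ its spectrum is severely restricted. The lowest eigenvalue is simple and lies below the first Dirichlet eigenvalue, and in the plane nodal arguments as in \cite{Che} bound the multiplicity of each further eigenvalue.

Our main result, Theorem~\ref{main}, shows that no restriction survives for complex $\beta$. Let $\Lambda\in\Ri$ and let $J$ be any matrix with spectrum in $\{\RRe\lambda\le\Lambda\}$. Then there is a smooth $\beta$, supported in an arbitrarily small given part of $\Gamma$, such that the part of $A_\beta$ belonging to this half-plane is similar to $J$. The eigenvalues and their Jordan blocks are attained exactly, and the unbounded half-plane contains no other eigenvalue. The domain and the differential expression are fixed throughout.

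The closest earlier results are of two kinds. Colin de Verdi\`ere \cite{CdV1} prescribed a finite part of the spectrum of a self-adjoint Laplacian by varying the metric; see \cite{Jam,HW} for Steklov and Robin versions. In control theory, Lasiecka and Triggiani \cite{LT} stabilized parabolic equations by a static feedback of the boundary trace, under rank and invertibility conditions; see also \cite{Nam}. There the boundary operator is non-local and of finite rank. For matrices, Friedland \cite{Fri} showed that every spectrum can be produced by a complex diagonal perturbation, when all diagonal entries may be changed.

The proof has two parts. We first solve the problem with a coefficient that is holomorphic in $\lambda$. We then show that every such coefficient can be imitated by coefficients that do not depend on $\lambda$. Several known ideas enter: the stability argument of \cite{CdV2}, interpolation by invertible functions as in strong stabilization \cite{YBL}, point interactions as limits of resonant perturbations \cite{AGHH}, Ledermann's parameter count from factor analysis \cite{Led}, the ground state substitution, and homogenization with small or resonant inclusions \cite{CM,Zhi}.

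Section~\ref{S2} contains a stability lemma for Jordan chains. In Section~\ref{S3} we introduce Robin problems that depend on the spectral parameter and collect the required properties of the Dirichlet-to-Neumann map. The main theorem is stated and proved in Section~\ref{S4}. In Section~\ref{S5} we add a potential.

\section{Jordan chains of holomorphic operator functions}\label{S2}

Let $F$ be a holomorphic function whose values are Fredholm operators, invertible in a punctured neighbourhood of $z\in\Ci$. A {\bf Jordan chain} at $z$ is a sequence $\varphi_0\ne0,\varphi_1,\dots,\varphi_{n-1}$ for which $F(\lambda)\sum_l(\lambda-z)^l\varphi_l=O(|\lambda-z|^n)$. The lengths of the chains in a canonical system are the {\bf partial multiplicities}. They do not change if $F$ is multiplied by invertible holomorphic functions, or is replaced by the Schur complement of an invertible block. For a matrix function their sum is the order of the zero of $\det F$. We refer to \cite{GS} for these facts.

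Fix a square matrix $J$ with distinct eigenvalues $z_1,\dots,z_r$. Let $n_{k1},\dots,n_{km}$ be the sizes of its Jordan blocks at $z_k$, padded with zeros so that $m$ is independent of $k$. Fix an integer $\nu>\max n_{ki}$. We say that $F$ has {\bf type $J$} on a set containing $z_1,\dots,z_r$ if $F$ is invertible at all other points of the set and its partial multiplicities at $z_k$ are the non-zero $n_{ki}$. We allow $J$ to be the empty matrix, in which case $r=m=0$.

Let $U$ be a union of open discs with centres $z_1,\dots,z_r$ and disjoint closures. For a holomorphic function $F$ on $U$ let $\jet F$ be the list of its Taylor polynomials of degree $\nu-1$ at these centres. Let $\cJ$ be the space of jets of functions with values in the complex symmetric $m\times m$ matrices, and let $T\subset\cJ$ be a closed ball with centre $0$. We denote by $\cF$ the space of continuous maps $(t,\lambda)\mapsto F_t(\lambda)$ from $T\times\overline U$ into these matrices that are holomorphic in $\lambda\in U$, with the supremum norm. We call $F\in\cF$ {\bf robust} if every $F'$ in a neighbourhood of $F$ has a member $F'_t$ of type $J$ on $\overline U$. The robust elements form an open set.

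\begin{lemma}\label{lrobust}
Let $S\in\cF$. Suppose that $S_0$ has type $J$ on $\overline U$, that $S$ is invertible on $T\times\partial U$, and that $\jet S_t=\jet S_0+t$ for all $t\in T$. Then $S$ is robust, and so is $S(S+\alpha)^{-1}$ for all $\alpha>\|S\|$.
\end{lemma}

\begin{proof}
If $S'$ is close to $S$, then $t\mapsto\jet S_t-\jet S'_t$ maps $T$ into $T$. By Brouwer's theorem it has a fixed point $t$, and then $\jet S'_t=\jet S_0$. Since $S_0(\lambda)^{-1}=O(|\lambda-z_k|^{1-\nu})$, the function $S_0^{-1}S'_t$ is holomorphic at $z_k$ with value $I$. So $S'_t$ and $S_0$ have the same partial multiplicities at $z_k$. By the argument principle $\det S'_t$, $\det S_t$ and $\det S_0$ have equally many zeros in each disc. Hence $\det S'_t$ has no further zeros. Finally, the map $F\mapsto\alpha F(I-F)^{-1}$ is continuous near $S(S+\alpha)^{-1}$, sends this element to $S$, and preserves the type.
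\end{proof}

\section{Robin problems and Dirichlet-to-Neumann maps}\label{S3}

Let $\Omega$ be as in the introduction. Let $\Sigma$ be a non-empty open subset of a coordinate patch of $\Gamma$. Let $\Lambda>0$ and $\Pi=\{\lambda:\RRe\lambda\le\Lambda\}$, and suppose that $\overline U$ lies in the interior of $\Pi$. We omit $\Tr$ from the notation. We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds with constants that do not depend on the small parameters.

Let $\Ai$ be the algebra of continuous functions on $\Pi\cup\{\infty\}$ that are holomorphic in the interior. In the variable $(\Lambda+1-\lambda)^{-1}$ it is the disc algebra. By a {\bf unit} we mean an invertible element with value $1$ at $\infty$. Polynomials in this variable without constant term take arbitrary finite jets at finitely many points. Taking exponentials, we see that units take arbitrary finite jets with non-zero values. Moreover, the constants and the functions
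\[
f_\mu(\lambda)=\frac{\lambda}{\mu-\lambda},\qquad \mu>\Lambda,
\]
span a dense subspace of $\Ai$. Indeed, the closed span contains $(\mu-\lambda)^{-1}$ and all its derivatives with respect to $\mu$.

A {\bf family of coefficients} is a continuous map $\beta\colon T\times(\Pi\cup\{\infty\})\to L_\infty(\Gamma)$ that is holomorphic in $\lambda$ in the interior and whose values are supported in one compact subset of $\Sigma$. Let $P_\beta(t,\lambda)$ be the operator from $H^1(\Omega)$ into its dual given by the \emph{bilinear} form
\[
\int_\Omega\nabla u\cdot\nabla v-\lambda\int_\Omega uv-\int_\Gamma\beta(t,\lambda)\,uv .
\]
It is Fredholm of index zero. We identify $h\in L_2(\Gamma)$ with the functional $v\mapsto\int_\Gamma hv$. For $g_1,\dots,g_m\in L_2(\Gamma)$ write $g\xi=\sum\xi_ig_i$ and $g^\top v=(\int_\Gamma g_iv)_{i}$.

We call $\beta$ {\bf good} if $P_\beta$ is invertible on $T\times(\Pi\setminus U)$ and there are continuous maps $g_1,\dots,g_m\colon T\to L_2(\Gamma)$ such that $P_\beta+gg^\top$ is invertible on $T\times\overline U$ and
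\begin{equation}\label{eF}
F=I-g^\top(P_\beta+gg^\top)^{-1}g
\end{equation}
is robust. Note that $P_\beta$ and $F$ are the two Schur complements of
$\bigl(\begin{smallmatrix}P_\beta+gg^\top&g\\ g^\top&I\end{smallmatrix}\bigr)$.
So if $\beta$ is good, then $P_\beta(t,\cdot)$ has type $J$ on $\Pi$ for some $t\in T$.

Let $w\in C^\infty(\overline\Omega)$ be harmonic and without zeros. Since $\nabla(wu)\cdot\nabla(wv)=w^2\nabla u\cdot\nabla v+\nabla w\cdot\nabla(wuv)$, the operator $wP_\beta w$ is given by the form
\begin{equation}\label{eground}
\int_\Omega w^2\,\nabla u\cdot\nabla v-\lambda\int_\Omega w^2uv-\int_\Gamma(w^2\beta-w\gamma_Nw)\,uv .
\end{equation}
We use this identity to pass from one good family to another.

\begin{lemma}\label{lsubst}
Let $\beta$ be good and let $\beta_n$ be families of coefficients. Let $w_n\in C^\infty(\overline\Omega)$ be harmonic functions that depend continuously on $t$, such that either $w_n\ge\frac12$ or $|w_n-1|\le\frac1{10}$. Suppose that $\widetilde\beta_n=w_n^2\beta_n-w_n\gamma_Nw_n$ is bounded uniformly in $n,t,\lambda$. Set $\|v\|_n^2=\int_\Omega|w_n|^2(|\nabla v|^2+|v|^2)$. Then $\beta_n$ is good for all large $n$, provided one of the following holds along every subsequence and for all $(t_n,\lambda_n)\to(t,\lambda)$ in $T\times\Pi$.
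\begin{enumerate}
\item[\rm(a)] Whenever $h_n\to h$ in $L_2(\Gamma)$, $v_n\to v$ weakly in $H^1(\Omega)$, $\sup\|v_n\|_n<\infty$ and $w_nP_{\beta_n}w_nv_n=h_n$ at $(t_n,\lambda_n)$, one has $P_\beta(t,\lambda)v=h$. If in addition $v=0$, then $\|v_n\|_n\to0$.
\item[\rm(b)] One has $|w_n-1|\le\frac1{10}$, $w_n(t_n)\to1$ pointwise in $\Omega$, and $\widetilde\beta_n(t_n,\lambda_n)\to\beta(t,\lambda)$ weakly$^*$ in $L_\infty(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
`(a)'. If $\lambda\in\Pi$ and $|\lambda|$ is large, then $|x-\lambda y|\ge\frac12(x+|\lambda|y)$ for all $x,y\ge0$. Under either assumption on $w_n$ this gives
\[
\Bigl|\int_\Omega w_n^2|\nabla v|^2-\lambda\int_\Omega w_n^2|v|^2\Bigr|
\ge\tfrac18\int_\Omega(|\nabla v|^2+|\lambda||v|^2).
\]
By Ehrling's lemma the boundary term in \eqref{eground} can be absorbed. So there is an $R$, independent of $n$ and $t$, such that $P_{\beta_n}$ is invertible for $|\lambda|\ge R$.

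Suppose that, along a subsequence, $w_nP_{\beta_n}w_nv_n=0$ and $\|v_n\|_n=1$ at points with $\lambda_n\in\Pi\setminus U$. Then $|\lambda_n|\le R$, and we may assume that $(t_n,\lambda_n)$ converges and that $v_n$ converges weakly. The limit lies in the kernel of $P_\beta$, so it is zero. Hence $\|v_n\|_n\to0$, which is a contradiction.

The same argument shows that on $T\times\overline U$, for large $n$, every solution of $(w_nP_{\beta_n}w_n+gg^\top)v_n=h$ satisfies $\|v_n\|_n\lesssim\|h\|_{L_2(\Gamma)}$. So this operator is invertible, and by (a) the solutions converge weakly to those of the limit problem whenever $(t_n,\lambda_n)$ converges. Therefore the functions \eqref{eF} formed with $\beta_n$ and $g_i/w_n$ converge to $F$ in $\cF$. They are robust for large $n$.

`(b)'. We verify (a). The $v_n$ converge strongly in $L_2(\Omega)$ and in $L_2(\Gamma)$, so one can pass to the limit in \eqref{eground}. If $v=0$, then testing with $\overline{v_n}$ gives $\int_\Omega w_n^2|\nabla v_n|^2\to0$, and $\RRe w_n^2\ge\frac12$.
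\end{proof}

Next we choose a self-adjoint reference operator. There is a real $b\in C_c^\infty(\Sigma)$ such that all eigenvalues of $A_b$ below a given level are simple. Indeed, by unique continuation every eigenfunction is non-zero on a dense open subset of $\Gamma$. If $u,v$ are real orthogonal eigenfunctions with the same eigenvalue, then $\int_\Gamma b'uv\ne0$ for some real $b'\in C_c^\infty(\Sigma)$. By first-order perturbation theory, adding a small multiple of $b'$ splits this eigenvalue. Finitely many such steps suffice. After increasing $\Lambda$ slightly we may therefore assume that the eigenvalues of $A_b$ satisfy
\[
\lambda_1<\dots<\lambda_N<\Lambda<\lambda_{N+1}\le\dots .
\]
Let $u_1,u_2,\dots$ be corresponding real orthonormal eigenfunctions. For $\lambda\in\Pi$ define on $L_2(\Gamma)$ the operator
\[
H(\lambda)=\sum_{j>N}\frac{u_j\otimes u_j}{\lambda_j-\lambda}.
\]
It is obtained from $(D(\lambda)-b)^{-1}$ by subtracting the poles in $\Pi$. The series shows that
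\[
\RRe H(\lambda)\le H(\Lambda),\qquad
|(H(\lambda)\varphi,\psi)|^2\le(H(\Lambda)\varphi,\varphi)\,(H(\Lambda)\psi,\psi).
\]
Since $H(\Lambda)$ is compact, it also shows that $\|H(\lambda)\|\to0$ as $\lambda\to\infty$ in $\Pi$. Since $\dom A_b\subset H^2(\Omega)$, the difference $H(\Lambda)-H(\lambda)$ is bounded from $H^{-1}(\Gamma)$ into $H^1(\Gamma)$, locally uniformly in $\lambda$.

We use two classical facts about the symmetric kernel $H(x,y;\lambda)$. First, by local elliptic regularity with parameter, it is smooth off the diagonal and continuous on $\{x\ne y\}\times(\Pi\cup\{\infty\})$, and $H(x,y;\cdot)$ is an element of $\Ai$ that vanishes at $\infty$. Secondly, $H(\lambda)$ is a classical pseudodifferential operator with principal symbol $|\xi|^{-1}$, see \cite{Tay} Section~7.11. Hence for fixed $\lambda$, uniformly as $|x-y|\to0$,
\begin{equation}\label{esing}
H(x,y;\lambda)=
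\begin{cases}
c_d\,|x-y|^{2-d}(1+o(1))&\text{if }d\ge3,\\
-\pi^{-1}\log|x-y|+h_\lambda(x,y)&\text{if }d=2,
\end{cases}
\end{equation}
where $c_d>0$ and $h_\lambda$ is H\"older continuous.

\begin{lemma}\label{lpatch}
Let $x\in\Gamma$ and let $K(\lambda)$ be the compression of $H(\lambda)$ to $L_2(\Gamma\cap B(x,\varepsilon))$. Let $\tau$ be the largest eigenvalue of $K(\Lambda)$, and let $\psi$ be a real normalized eigenfunction with $\eta=\int\psi\ge0$. Then the following hold as $\varepsilon\to0$.
\begin{enumerate}
\item[\rm(a)] There is a $\varrho>0$, independent of $\varepsilon$, such that $K(\Lambda)\le(1-2\varrho)\tau$ on $\psi^\perp$.
\item[\rm(b)] One has $\eta^2\asymp\varepsilon^{d-1}$ and $\eta^2/\tau\to0$.
\item[\rm(c)] One has $\tau^{-1}\|K(\Lambda)-K(\lambda)\|=o\bigl((\eta^2/\tau)^{1/(2d)}\bigr)$, locally uniformly in $\lambda\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
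Rescale the patch to unit size. If $d\ge3$, then by \eqref{esing} the operator $\varepsilon^{-1}K(\Lambda)$ converges in norm to the operator with kernel $c_d|\xi-\xi'|^{2-d}$ on the unit ball of $\Ri^{d-1}$. If $d=2$, then $(\varepsilon|\log\varepsilon|)^{-1}K(\Lambda)$ converges to the operator with kernel $1/\pi$. Both limits are compact and have a positive kernel. So their largest eigenvalue is simple and has a positive eigenfunction. This proves (a) and (b), with $\tau\asymp\varepsilon$ and $\tau\asymp\varepsilon|\log\varepsilon|$, respectively.

The Sobolev and H\"older inequalities give $\int_{\Gamma\cap B(x,\varepsilon)}|f|^2\lesssim\varepsilon^{s}\|f\|_{H^1(\Gamma)}^2$, with $s=\frac32$ if $d\ge3$ and $s=1$ if $d=2$. Hence $\|K(\Lambda)-K(\lambda)\|\lesssim\varepsilon^s$, and (c) follows.
\end{proof}

\section{Jordan chains of local Robin realizations}\label{S4}

This section is devoted to the following theorem.

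\begin{theorem}\label{main}
Let $d\ge2$ and let $\Omega\subset\Ri^d$ be a bounded connected open set with $C^\infty$-boundary $\Gamma$. Let $\Sigma\subset\Gamma$ be non-empty and open, and let $\Lambda\in\Ri$. Let $J$ be a complex square matrix, possibly empty, whose eigenvalues satisfy $\RRe\lambda\le\Lambda$. Then there exists a complex valued $\beta\in C_c^\infty(\Sigma)$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] The spectrum of $A_\beta$ in $\{\RRe\lambda\le\Lambda\}$ is equal to the spectrum of $J$.
\item[\rm(b)] At each of these eigenvalues $A_\beta$ and $J$ have the same Jordan blocks.
\end{enumerate}
\end{theorem}

The growth bound of a holomorphic semigroup is determined by the spectrum of its generator. So the empty matrix gives the first corollary.

\begin{corollary}
For every $\Lambda>0$ there exist $\beta\in C_c^\infty(\Sigma)$ and $C>0$ such that $\|e^{-sA_\beta}\|\le Ce^{-\Lambda s}$ for all $s>0$.
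\end{corollary}

By \cite{BE} Theorem~4.1, outside the Dirichlet spectrum the trace maps the Jordan chains of $A_\beta$ bijectively onto those of $D(\cdot)-\beta$. This gives the second corollary.

\begin{corollary}
Suppose in addition that no eigenvalue of $J$ is a Dirichlet eigenvalue. Then $\lambda\mapsto D(\lambda)-\beta$ has type $J$ on the part of $\{\RRe\lambda\le\Lambda\}$ outside the Dirichlet spectrum.
\end{corollary}

\begin{remark}
The theorem fails for $d=1$, where all eigenspaces are one-dimensional. The proof gives no bound on the size of $\beta$ and no information on the spectrum to the right of the half-plane.
\end{remark}

It suffices to prove the theorem for a smaller $\Sigma$ and a larger $\Lambda$. So we may use the setting of Section~\ref{S3}. We shall construct a good family and then make it independent of $\lambda$.

\subsection{A matrix model}

For distinct points $x_1,\dots,x_p\in\Sigma$ and functions $s_1,\dots,s_p\in\Ai$ consider the symmetric matrix
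\[
M(\lambda)=\begin{pmatrix}\diag(\lambda_j-\lambda)_{j\le N}&-(u_j(x_a))_{j,a}\\[1mm]
-(u_j(x_a))_{a,j}&\diag(s_a(\lambda))-H^\circ(\lambda)\end{pmatrix}.
\]
Here $H^\circ(\lambda)$ has zero diagonal and off-diagonal entries $H(x_a,x_{a'};\lambda)$.

\begin{lemma}\label{lmatrix}
There exist points $x_1,\dots,x_p$ with $p>m$, a ball $T$, and continuous maps $s_a\colon T\to\Ai$ whose values at $\infty$ are positive and independent of $t$, with the following properties. The leading block of $M$ of size $N+p-m$ is invertible on $T\times\Pi$. Its Schur complement $S$ is invertible on $T\times(\Pi\setminus U)$ and satisfies the assumptions of Lemma~\ref{lrobust}.
\end{lemma}

\begin{proof}
{\bf Step 1} (removing the old eigenvalues). Choose $x_1\in\Sigma$ with $u_j(x_1)\ne0$ for all $j\le N$. Set
\[
Q(\lambda)=\prod_{j\le N}\frac{\lambda_j-\lambda}{\Lambda+1-\lambda},\qquad
R(\lambda)=\sum_{j\le N}\frac{u_j(x_1)^2}{\lambda_j-\lambda}.
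\]
Then $QR\in\Ai$ is non-zero at $\lambda_1,\dots,\lambda_N$. Choose a unit $E$ that equals $-QR$ at these points, and let $s_1=(E+QR)/Q\in\Ai$. The leading block $M_1$ of size $N+1$ has determinant $(\Lambda+1-\lambda)^NE(\lambda)$. So it is invertible on $\Pi$, and its inverse tends to $\diag(0,\dots,0,1)$ at $\infty$. If $m=0$ we are done.

After elimination of $M_1$, the entry that belongs to two further points $x\ne y$ is $-G(x,y;\lambda)$, where
\[
G(x,y;\cdot)=H(x,y;\cdot)+v_x^\top M_1^{-1}v_y,\qquad
v_x=\bigl(u_1(x),\dots,u_N(x),H(x,x_1;\cdot)\bigr)^\top .
\]
This is an element of $\Ai$ that vanishes at $\infty$, and so is the correction $v_x^\top M_1^{-1}v_x$ on the diagonal. We shall continue by Gaussian elimination, one point at a time. By choosing $s_a$ we can make the pivot at $x_a$ equal to any unit, and then $s_a(\infty)=1$. The remaining off-diagonal entries depend only on $G$ and the pivots already used. They belong to $\Ai$ and vanish at $\infty$.

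{\bf Step 2} (independence of products). Let $n=m^2+m$. We claim that there are distinct $y_1,\dots,y_n\in\Sigma\setminus\{x_1\}$ such that, for each $k$, the functions
\begin{equation}\label{eprod}
G(\cdot,y_i;z_k)\,G(\cdot,y_j;z_k),\qquad i<j,
\end{equation}
are linearly independent on $\Sigma\setminus\{x_1,y_1,\dots,y_n\}$. Take normal coordinates centred at a point of $\Sigma\setminus\{x_1\}$. There $G-H$ is smooth. Set $y_i=\varepsilon\xi_i$, with fixed distinct $\xi_i$ and small $\varepsilon>0$.

Let $d\ge3$ and take the $\xi_i$ in a plane, which we identify with $\Ci$. By \eqref{esing} and rescaling, it suffices to show that the functions $(|\xi-\xi_i||\xi-\xi_j|)^{2-d}$ are independent. Let $s=\frac d2-1$. A linear relation between them continues analytically to
\[
\sum_{i<j}c_{ij}\,(z-\xi_i)^{-s}(z-\xi_j)^{-s}(z'-\overline{\xi_i})^{-s}(z'-\overline{\xi_j})^{-s}=0
\]
with independent variables $z,z'$. Multiply by $(z-\xi_i)^s$ and let $z\to\xi_i$. Then multiply by $(z'-\overline{\xi_j})^s$ and let $z'\to\overline{\xi_j}$. This gives $c_{ij}=0$.

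Let $d=2$ and $l_i(\xi)=\log|\xi-\xi_i|$. Then $\pi G(\varepsilon\xi,y_i;z_k)=L-l_i(\xi)+O(\varepsilon^s)$ for some $s>0$, where $L=|\log\varepsilon|+\text{const}$. The products $l_il_j$ with $i<j$ are independent, as one sees by taking the increments under analytic continuation around $\xi_i$ and $\xi_j$. Choose evaluation points at which their determinant is non-zero. The corresponding determinant of the functions $(L-l_i)(L-l_j)$ is a non-zero polynomial in $L$. The error caused by the remainders tends to zero with $\varepsilon$. The claim follows.

{\bf Step 3} (a dense set of matrices). Let $\cZ$ be the set of $n\times n$ matrices
\[
Z=\begin{pmatrix}Z_1&Z_1C\\C^\top Z_1&C^\top Z_1C\end{pmatrix},
\]
where $Z_1$ is symmetric of size $m^2$ with non-zero leading principal minors, and $C$ is an $m^2\times m$ matrix such that the vectors $(C_{ai}C_{aj})_a$ with $i<j$ are independent. The admissible pairs $(Z_1,C)$ form a non-empty Zariski open set. Near $Z$, the set $\cZ$ is the zero set of the Schur complement map on the symmetric matrices. The derivative of this map is
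\begin{equation}\label{eder}
Y\mapsto\begin{pmatrix}-C^\top&I\end{pmatrix}Y\begin{pmatrix}-C\\I\end{pmatrix}.
\end{equation}
By the condition on $C$, it maps the diagonal matrices onto the symmetric $m\times m$ matrices. So the tangent space of $\cZ$ and the diagonal matrices together span all symmetric matrices. Hence the polynomial map from $(Z_1,C)$ to the off-diagonal entries of $Z$ is a submersion. By Chevalley's theorem its range contains a non-empty Zariski open set, and is therefore dense.

By Step~2 there is a finite set $X\subset\Sigma\setminus\{x_1,y_1,\dots,y_n\}$ on which the functions \eqref{eprod} are independent for each $k$. Our points are $x_1$, then the points of $X$, and then $y_1,\dots,y_n$. Eliminate the points $x\in X$ with pivots $E_x$. At $z_k$, the off-diagonal entries of the remaining $n\times n$ matrix $Y(\lambda)$ are polynomials in the numbers $1/E_x(z_k)$, with linear parts
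\[
-\sum_{x\in X}G(x,y_i;z_k)\,G(x,y_j;z_k)/E_x(z_k).
\]
This linear map is surjective. So the attainable off-diagonal parts contain a non-empty open set. We can therefore choose the units $E_x$ such that, for each $k$, the matrix $Y(z_k)$ agrees off the diagonal with an element of $\cZ$.

{\bf Step 4} (creating the new eigenvalues). By \eqref{eder} and the implicit function theorem, near each $z_k$ there are holomorphic diagonal entries for $Y$ that make its $m\times m$ Schur complement vanish identically. The first $m^2$ pivots of this local matrix function are non-zero at $z_k$. Choose units with the same jets at all $z_k$, and use them as the pivots at $y_1,\dots,y_{m^2}$. Then the off-diagonal part $S^\circ$ of the remaining $m\times m$ matrix satisfies $\jet S^\circ=0$. Choose the last $m$ functions $s_a$ such that this matrix is
\[
S_0=L\Theta+S^\circ,\qquad
\Theta(\lambda)=\diag\Bigl(\prod_k\Bigl(\frac{z_k-\lambda}{\Lambda+1-\lambda}\Bigr)^{n_{ki}}\Bigr)_{i\le m},
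\]
where $L>0$. The function $\Theta^{-1}S^\circ$ is holomorphic and bounded on $\Pi$. So $S_0=\Theta(L+\Theta^{-1}S^\circ)$ has type $J$ on $\Pi$ if $L$ is large. The last $m$ functions $s_a$ have the value $L$ at $\infty$.

Finally, perturb the functions $s_a$ at $y_1,\dots,y_n$ within a finite-dimensional space of elements of $\Ai$ that vanish at $\infty$ and realize all jets. Since \eqref{eder} is surjective on diagonal matrices at each $z_k$, the map from the perturbation to $\jet S$ is a submersion at zero. A local right inverse gives $\jet S_t=\jet S_0+t$ on a small ball $T$. For $t=0$ the inverse of the leading block is bounded on $\Pi$, and $S_0^{-1}$ is bounded on $\Pi\setminus U$. So both remain invertible if $T$ is small.
\end{proof}

\subsection{A coefficient that depends on the spectral parameter}

We realize the matrix model by small patches that are tuned to resonance.

\begin{proposition}\label{pgood}
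With $T$ as in Lemma~\ref{lmatrix}, there exists a good family of the form $\beta=b+\sum_a\zeta_a^{-1}\one_{\Gamma_a}$, where $\Gamma_a=\Gamma\cap B(x_a,\varepsilon)$ and $\zeta_a^{-1}\in C(T,\Ai)$.
\end{proposition}

\begin{proof}
{\bf Step 1} (one patch). We drop the index $a$ and use the notation of Lemma~\ref{lpatch}. Set $X(\lambda)=K(\Lambda)-K(\lambda)$. Then $\RRe X\ge0$ and $\|X\|\le2\tau$ on $\Pi$.

Let $|\zeta-\tau|\le\varrho\tau$. The compression $W$ of $\zeta-K(\lambda)$ to $\psi^\perp$ satisfies $\RRe W\ge\varrho\tau$. So there are unique $\chi\in\psi^\perp$ and $e\in\Ci$ such that $\widehat\psi=\psi+\chi$ satisfies $(\zeta-K(\lambda))\widehat\psi=e\psi$. They are holomorphic in $(\lambda,\zeta)$, and $\|\chi\|\lesssim\|X\|/\tau$. Taking the inner product with $\widehat\psi$ gives
\[
e=\zeta-\tau+Y,\qquad Y=((\zeta-K(\Lambda))\chi,\chi)+(X\widehat\psi,\widehat\psi).
\]
Thus $Y=Y(\lambda,\zeta)$ is holomorphic, $\RRe Y\ge0$ and $|Y|\lesssim\|X\|$.

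We want $e$ to be close to $\eta^2s$ for bounded $\lambda$, and not smaller than this for large $\lambda$. Let $\theta=\vartheta\tau$, with a small constant $\vartheta>0$ to be fixed below. Let $\kappa=s(\infty)\eta^2/\theta$, which tends to zero with $\varepsilon$. For $\RRe y\ge0$ define
\[
\Phi(y)=(1+y)\Bigl(\frac{y+\kappa^{1/(2d)}}{y+1}\Bigr)^{2d}.
\]
The fraction has modulus between $\kappa^{1/(2d)}$ and $1$, and it differs from $1$ by at most $|1+y|^{-1}$. Hence
\[
|\Phi(y)|\ge\kappa,\qquad|\Phi(y)-y|\le2d+1,
\]
and $\Phi(y)/\kappa\to1$ if $y=o(\kappa^{1/(2d)})$. Let $\tilde s=s/s(\infty)$. The equation $e=\theta\tilde s\,\Phi(Y/\theta)$ reads
\[
\zeta-\tau=\theta\tilde s\,\bigl(\Phi(Y/\theta)-Y/\theta\bigr)+(\tilde s-1)Y .
\]
Fix $\vartheta$ so small that the first term on the right has modulus at most $\varrho\tau/4$. The second term is $o(\tau)$ uniformly on $T\times\Pi$. Indeed, $\tilde s\to1$ at $\infty$, while $Y/\tau$ is bounded and tends to zero locally uniformly. By Rouch\'e's theorem, for small $\varepsilon$ the equation has a unique solution $\zeta(t,\lambda)$ in the disc $|\zeta-\tau|\le\varrho\tau$. It defines an element of $C(T,\Ai)$ without zeros. With this choice $e/\eta^2=s\,\Phi(Y/\theta)/\kappa$. By Lemma~\ref{lpatch}(c),
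\begin{equation}\label{ee}
|e|/\eta^2\ge|s|\ \text{ on }T\times\Pi,\qquad
e/\eta^2\to s,\quad\zeta/\tau\to1,\quad\|\widehat\psi-\psi\|\to0,
\end{equation}
where the limits as $\varepsilon\to0$ are locally uniform.

{\bf Step 2} (all patches). Define $\beta$ with these functions $\zeta_a$. Let $\zeta$ now denote multiplication by $\zeta_a$ on $\Gamma_a$. Suppose that $P_\beta u=h$ with $h\in L_2(\bigcup\Gamma_a)$. Set $\varphi=h+\zeta^{-1}u$ on $\bigcup\Gamma_a$ and $c_j=\int_\Omega uu_j$ for $j\le N$. Then $P_bu=\varphi$. So $(c,\varphi)$ determines $u$, and
\[
(\lambda_j-\lambda)c_j-\int_\Gamma\varphi u_j=0,\qquad
\zeta\varphi-H(\lambda)\varphi-\sum_{j\le N}c_ju_j=\zeta h\quad\text{on }\textstyle\bigcup\Gamma_a .
\]
On $\Gamma_a$ substitute $\varphi=q_a\widehat\psi_a/\eta_a+\tau_a^{-1/2}\varphi_a^\perp$, with $q_a\in\Ci$ and $\varphi_a^\perp\in\psi_a^\perp$. Make the same substitution for the test functions. Let $\cL$ be the resulting operator in the variables $(c,q,\varphi^\perp)$. Since $K_a(\lambda)$ has a symmetric kernel, the block of $\cL$ that belongs to $\Gamma_a$ is $(e_a/\eta_a^2)\oplus(W_a/\tau_a)$. The operators $W_a/\tau_a$ have uniformly bounded inverses.

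Recall that $\eta_a^2\asymp|\Gamma_a|$. So all other entries that involve $\varphi^\perp$ are $O(\eta_a\tau_a^{-1/2})=o(1)$, uniformly on $T\times\Pi$. The entries coupling $c$ to $q$ are uniformly bounded. Those coupling $q_a$ to $q_{a'}$ with $a\ne a'$ are bounded by a multiple of $\sup_{\Gamma_a\times\Gamma_{a'}}|H(\cdot,\cdot;\lambda)|$. By the inequality in \eqref{ee}, it follows that there is an $R$, independent of small $\varepsilon$, such that $\cL$ is invertible for $|\lambda|\ge R$. For bounded $\lambda$ the limits in \eqref{ee} give
\begin{equation}\label{eL}
\cL=M\oplus\bigoplus_a(W_a/\tau_a)+o(1).
\end{equation}
Hence $\cL$, and with it $P_\beta$, is invertible on $T\times(\Pi\setminus U)$ for small $\varepsilon$.

Now let $\lambda\in\overline U$ and fix $\alpha>\|S\|$. Let $g_1,\dots,g_m$ be the functions $\sqrt\alpha\,\eta_a\tau_a^{-1}\psi_a$ of the last $m$ patches, and let $q'$ consist of the last $m$ components of $q$. Suppose that $(P_\beta+gg^\top)u=g\xi_0$. Then $h=g\xi$ with $\xi=\xi_0-g^\top u$. From $u=\zeta(\varphi-h)$ on the patches and $\eta_a^2/\tau_a\to0$ we get
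\[
g^\top u=\sqrt\alpha\,q'+o(|q'|+|\xi_0|).
\]
The right hand side of the equation for $\cL$ is $\sqrt\alpha\,\xi+o(|\xi|)$ in the components $q'$, and zero in all other components. So by \eqref{eL} the unknowns satisfy, up to an error $o(1)$, the system in which $\alpha$ is added to the last $m$ diagonal entries of $M$ and the right hand side is $\sqrt\alpha\,\xi_0$. This system is invertible, because its Schur complement is $S+\alpha$. Therefore $P_\beta+gg^\top$ is injective, hence invertible, and $g^\top u\to\alpha(S+\alpha)^{-1}\xi_0$ uniformly. So the function \eqref{eF} converges in $\cF$ to $S(S+\alpha)^{-1}$. By Lemma~\ref{lrobust} it is robust for small $\varepsilon$.
\end{proof}

\subsection{Removing the spectral parameter}

We call a family of coefficients {\bf static} if it does not depend on $\lambda$. The next lemma uses rapid oscillations to make all other coefficients non-negative.

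\begin{lemma}\label{lpositive}
There exists a good family $b(t)+\sum_{\mu\in\Xi}\sigma_\mu f_\mu(\lambda)$, where $b$ is static, $\Xi\subset(\Lambda,\infty)$ is finite, and the $\sigma_\mu\in L_\infty(\Gamma)$ are non-negative, independent of $t$ and compactly supported in $\Sigma$.
\end{lemma}

\begin{proof}
We begin with a general observation. Let $\phi$ be the first coordinate function on $\Sigma$. Suppose that a good family can be written as
\[
\beta(t,\lambda)(x)=b(t)(x)+\int_0^1(1+E(t,x,\theta))^2B(\lambda,x,\theta)\,d\theta .
\]
Here $E$ is continuous in $t$ with values in $C^\infty(\Gamma\times\Ri/\Zi)$, has mean zero in $\theta$, and satisfies $|E|\le\frac1{10}$. The function $B$ is a finite sum of terms $f_\mu(\lambda)a(x)\rho(\theta)$, with $a$ bounded and $\rho$ a step function on $\Ri/\Zi$. Both vanish for $x$ outside a compact set $K\subset\Sigma$. We claim that $b_n(t)+B(\lambda,x,n\phi(x))$ is good for large $n$ and a suitable static $b_n$.

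Let $w_n$ be harmonic with boundary values $1+E(t,x,n\phi(x))$. Then $|w_n-1|\le\frac1{10}$, and the boundary values tend to $1$ weakly$^*$. So $w_n\to1$ in $C^1$ on compact subsets of $\overline\Omega\setminus K$, uniformly in $t$. Let $K'\subset\Sigma$ be a compact neighbourhood of $K$ and set $b_n=w_n^{-2}b+\one_{K'}w_n^{-1}\gamma_Nw_n$. Then
\[
\widetilde\beta_n=b+w_n^2B(\lambda,\cdot,n\phi)-\one_{\Gamma\setminus K'}w_n\gamma_Nw_n
\]
is bounded and tends weakly$^*$ to $\beta$. The claim follows from Lemma~\ref{lsubst}(b).

Now start with the family of Proposition~\ref{pgood}. Approximate $\one_{\Gamma_a}$ by smooth functions. Approximate $\zeta_a^{-1}$ uniformly by linear combinations of $1$ and the $f_\mu$, with coefficients that are continuous in $t$. Lemma~\ref{lsubst}(b) with $w_n=1$ gives a good family $b(t)+\sum_{\mu\in\Xi}a_\mu(t)f_\mu$, in which the $a_\mu(t)$ vary continuously in a finite-dimensional subspace of $C_c^\infty(\Sigma)$. Let $K\subset\Sigma$ be a compact set containing their supports.

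Next we remove $t$ from the $a_\mu$. Choose disjoint closed arcs $I_0$ and $I_\mu$, for $\mu\in\Xi$, in $\Ri/\Zi$. Let $\rho_0$ and $\rho_\mu$ be their indicator functions, normalized to have mean one. Let $e_\mu$ be smooth with mean zero, equal to $1$ on $I_\mu$ and to $0$ on the other arcs. For large $L$ apply the observation with
\[
E=\sum_\mu\bigl(\sqrt{1+a_\mu(t)/L}-1\bigr)e_\mu,\qquad
B=L\one_K\sum_\mu(\rho_\mu-\rho_0)f_\mu .
\]
We obtain a good family $b(t)+\sum a_\mu f_\mu$ with new $a_\mu\in L_\infty(\Gamma)$ that are independent of $t$.

Finally, take two disjoint closed arcs $I_0,I_1$, with normalized indicator functions $\rho_0,\rho_1$. Let $\omega=e^{i\pi/(2k)}$, with the integer $k$ so large that there is a smooth $e$ with mean zero, $|e|\le\frac1{10}$, $e=0$ on $I_0$ and $(1+e)^2=\omega$ on $I_1$. Since $\omega^k=i$, we can write $a_\mu=\sum_{l=0}^{l_0}\omega^l\sigma_{\mu l}$ with $\sigma_{\mu l}\ge0$ and $l_0=3k$. Let $\chi\in C_c^\infty(\Sigma)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $K$. Apply the observation with
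\[
E=\chi e,\qquad
B=\sum_\mu f_\mu\Bigl(\rho_0\sigma_{\mu0}+\rho_1\sum_{l=1}^{l_0}\omega^{l-1}\sigma_{\mu l}\Bigr).
\]
The new good family has the same form, with $l_0$ replaced by $l_0-1$. After $l_0$ such steps the lemma follows.
\end{proof}

It remains to imitate a term $\sigma f_\mu$ with $\sigma\ge0$. For this we use \eqref{eground} with a harmonic function $w$ that has many sharp peaks on the boundary. Each peak behaves like a mass attached to a spring. We first study a single peak.

Let $Q_r=(-r,r)^{d-1}\times(0,r)$, and let $v_r$ be the mean of $v$ over $Q_r\cap\{\xi_d>r/2\}$. For $a,\varepsilon,\delta>0$ set
\[
q(\xi)=\frac{a(\xi_d+\varepsilon)}{|\xi+\varepsilon e_d|^d},\qquad
\cE(u,v)=\int_{Q_\delta}(1+q)^2\,\nabla u\cdot\nabla v,\qquad \cE(v)=\cE(v,\overline v).
\]

\begin{lemma}\label{lcell}
Fix $c_0,\mu>0$. Let $c=c_0\delta^{d-1}$ and $\delta'=\delta^{1+1/(2d)}$. For small $\delta$ there exist $a\le\delta^d$ and $\varepsilon<\delta'$ such that the following hold for all $v\in H^1(Q_\delta)$.
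\begin{enumerate}
\item[\rm(a)] One has $\int_{Q_\delta}q^2=c/\mu$ and $a\varepsilon^{1-d/2}\lesssim\delta^{(d-1)/2}$. Moreover, $q\lesssim\delta^{1/2}$ outside $Q_{\delta'/2}$.
\item[\rm(b)] One has $\int_{Q_\delta}q^2|v-v_\varepsilon|^2\lesssim\delta^2\cE(v)$.
\item[\rm(c)] There is a real $\chi\in H^1(Q_\delta)$, independent of $v$ and vanishing outside $Q_{\delta/2}$, such that $\chi_\varepsilon=1$, $\cE(\chi)\le2c$ and
\[
|\cE(v,\chi)-c(v_\varepsilon-v_\delta)|\le o(1)\,(c\,\cE(v))^{1/2}\quad\text{as }\delta\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
`(a)'. Let $I(\varepsilon)=a^{-2}\int_{Q_\delta}q^2$. This is the integral of $\xi_d^2|\xi|^{-2d}$ over $Q_\delta+\varepsilon e_d$. On $(0,\delta']$ it is strictly decreasing, as one sees by comparing the integrals over the bottom and top faces. It tends to $\infty$ as $\varepsilon\to0$, and $\varepsilon^{2-d}\lesssim I(\varepsilon)\lesssim\varepsilon^{2-d}\log(\delta/\varepsilon)$. For $a\le\delta^d$ one has $c/(\mu a^2)\gtrsim\delta^{-d-1}$, which exceeds $I(\delta')$. So the condition $\int q^2=c/\mu$ determines $\varepsilon<\delta'$ as a continuous function of $a\in(0,\delta^d]$, and $\varepsilon\to0$ as $a\to0$. Statement (a) holds for all these $a$. We shall fix $a$ in the proof of (c).

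`(b)'. Choose $\varepsilon=r_0<\dots<r_n=\delta$ with successive ratios in $[2,4]$. Let $A_0=Q_{r_1}$ and $A_k=Q_{r_{k+1}}\setminus\overline{Q_{r_k/2}}$ for $0<k<n$. These sets cover $Q_\delta$ with bounded overlap. Let $\cE_k(v)$ be the part of $\cE(v)$ coming from $A_k$.

On $A_k$ one has $q\asymp a(\xi_d+\varepsilon)r_k^{-d}$, and the right hand side increases with $\xi_d$. On the box $Q_{r_{k+1}}\cap\{\xi_d>r_k/2\}$ one has $q\asymp ar_k^{1-d}$. Every point of $A_k$ is joined to this box by an upward segment in $A_k$. The Poincar\'e inequality on the box and integration along these segments give
\begin{align}
\int_{A_k}(1+q)^2|v-v_{r_k}|^2&\lesssim r_k^2\,\cE_k(v),\label{eP1}\\
|v_{r_k}-v_{r_{k+1}}|^2&\lesssim r_k^{2-d}(1+ar_k^{1-d})^{-2}\,\cE_k(v).\label{eP2}
\end{align}
By \eqref{eP2} and the Cauchy--Schwarz inequality, $|v_{r_k}-v_\varepsilon|^2\lesssim a^{-2}r_k^d\,\cE(v)$. Also $\int_{A_k}q^2\lesssim a^2r_k^{2-d}$. So $\int_{A_k}q^2|v-v_\varepsilon|^2\lesssim r_k^2\,\cE(v)$, and (b) follows by summation.

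`(c)'. Let $C(a)=\min\{\cE(v):v_\varepsilon=1,\ v_\delta=0\}$. This is a continuous function of $a$. There are smooth functions that equal $1$ near the origin, vanish outside $Q_{\delta/2}$ and have arbitrarily small Dirichlet integral, because $d\ge2$. Hence $C(a)\to0$ as $a\to0$.

For $a=\delta^d$ let $\rho=a^{1/(d-1)}$. The factor in \eqref{eP2} is at most $\rho^{2-d}\min\{1,(r_k/\rho)^d\}$. So the sum of these factors is $O(\rho^{2-d}|\log\delta|)$, and
\[
C(\delta^d)\gtrsim\delta^{d-1-1/(d-1)}/|\log\delta| .
\]
This exceeds $c$ for small $\delta$. We fix $a$ such that $C(a)=c$. The real minimizer $u$ then satisfies $\cE(v,u)=c(v_\varepsilon-v_\delta)$ for all $v$.

The number of indices with $\delta'\le r_k\le\delta/8$ tends to infinity. So one of them satisfies $\cE_k(u)=o(c)$. By \eqref{eP2},
\[
|u_{r_k}|^2\lesssim(\delta')^{2-d}|\log\delta|\,c\to0 .
\]
Let $\zeta$ be a cut-off function that equals $1$ on $Q_{r_k}$, vanishes outside $Q_{r_{k+1}}$, and satisfies $0\le\zeta\le1$ and $|\nabla\zeta|\lesssim1/r_k$. Set $\chi=\zeta(u-u_{r_k})/(1-u_{r_k})$. Then $\chi_\varepsilon=1$ and $\chi_\delta=0$, and \eqref{eP1} gives $\cE(\chi)\le(1+o(1))c$. Hence $\cE(\chi-u)=\cE(\chi)-c=o(c)$, which proves (c).
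\end{proof}

\begin{proposition}\label{pspike}
Let $\mu>\Lambda$ and let $\sigma\in L_\infty(\Gamma)$ be non-negative with compact support in $\Sigma$. Let $\beta$ be a family of coefficients such that $\beta+\sigma f_\mu$ is good. Then there exist a strictly positive $w\in C^\infty(\Gamma)$ and a function $b'\in L_\infty(\Gamma)$ with compact support in $\Sigma$, both independent of $t$ and $\lambda$, such that $w^{-2}\beta+b'$ is good.
\end{proposition}

\begin{proof}
{\bf Step 1} (the weight). Let $K'\subset\Sigma$ be a compact neighbourhood of $\supp\sigma$. Fix $c_0$ large in terms of $\|\sigma\|_\infty$ and use the notation of Lemma~\ref{lcell}. By selecting from a net of mesh comparable to $\delta$, we find points $x_j\in\Gamma$ within distance $o(1)$ of $\supp\sigma$, with mutual distances at least $8d\delta$, such that
\[
c\sum_j\varphi(x_j)\to\int_\Gamma\sigma\varphi\qquad\text{for all }\varphi\in C(\Gamma)\text{ as }\delta\to0 .
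\]
In orthonormal coordinates centred at $x_j$, the set $\Omega$ is locally $\{x_d>\phi_j(x')\}$ with $|\nabla\phi_j(x')|\lesssim|x'|$. Put $\xi=(x',x_d-\phi_j(x'))$, and call $\{\xi\in Q_\delta\}$ the $j$-th cell. This change of variables preserves volume and distorts gradients by a factor $1+O(\delta)$. The function $p_j(x)=a(x_d+\varepsilon)|x+\varepsilon e_d|^{-d}$ is harmonic near $\overline\Omega$. Set
\[
w=1+\sum_jp_j .
\]
Let $W$ be equal to $1+q(\xi)$ on each cell and to $1$ elsewhere. We claim that $w=(1+o(1))W$ uniformly.

Outside the $j$-th cell one has $|p_j|\lesssim a(\delta+|x-x_j|)^{1-d}$. The sum of these bounds is $O(a\delta^{1-d}|\log\delta|)=o(1)$. On the $j$-th cell, with $r=|\xi+\varepsilon e_d|$, one has $p_j=(1+O(\delta))q+O(ar^{2-d})$. If $r^2\le\varepsilon\delta$, then $ar^{2-d}\le\delta q$. Otherwise $ar^{2-d}\lesssim\delta^{1/2}$ by Lemma~\ref{lcell}(a). This proves the claim. In particular $w\ge\frac12$ for small $\delta$.

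Set $b'=\one_{K'}w^{-1}\gamma_Nw$ and $\beta_\delta=w^{-2}\beta+b'$. On $\Gamma\setminus K'$ one has $|\nabla w|\lesssim a\delta^{1-d}\to0$. So $\widetilde\beta_\delta\to\beta$ uniformly. Write $\|\cdot\|_\delta$ for the norm in Lemma~\ref{lsubst}, and $v^j_r$ for the mean $v_r$ in the $j$-th cell. The total volume of the cells tends to zero. So by the Sobolev inequality, the $L_2$-norm of $v$ over the cells is $o(1)\|v\|_\delta$. Together with Lemma~\ref{lcell}(a) and (b), this shows that the form of $wP_{\beta_\delta}w$ equals
\begin{equation}\label{eform}
\int_\Omega W^2\nabla u\cdot\nabla v-\lambda\int_\Omega uv-\frac{\lambda c}{\mu}\sum_ju^j_\varepsilon v^j_\varepsilon-\int_\Gamma\beta uv+o(1)\|u\|_\delta\|v\|_\delta
\end{equation}
for bounded $\lambda$. The Poincar\'e and trace inequalities on the cells give
\begin{equation}\label{etrace}
c\sum_j|v^j_\delta|^2\lesssim\|v\|_{L_2(\Gamma)}^2+\delta\|\nabla v\|_{L_2(\Omega)}^2 .
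\end{equation}

{\bf Step 2} (the limit). We verify condition (a) of Lemma~\ref{lsubst} along any sequence $\delta\to0$. Let $u=u^{(\delta)}$ be solutions as in that condition, with weak limit $u^{(0)}$. We suppress the index of the convergent parameters $t$ and $\lambda$.

Let $\chi_j$ be the function of Lemma~\ref{lcell}(c) in the $j$-th cell. Test first with $v=\sum\alpha_j\chi_j$, where $c\sum|\alpha_j|^2\le1$. Then $\|v\|_\delta\lesssim1$, $\|v\|_{L_2(\Omega)}\lesssim\delta$ and $\|v\|^2_{L_2(\Gamma)}\lesssim\delta$. By \eqref{eform} and Lemma~\ref{lcell}(c),
\[
c\sum_j\alpha_j\bigl((1-\lambda/\mu)u^j_\varepsilon-u^j_\delta\bigr)=o(1)
\]
uniformly in $(\alpha_j)$. Since $|1-\lambda/\mu|\ge1-\Lambda/\mu>0$, it follows that
\begin{equation}\label{espring}
c\sum_j\Bigl|u^j_\varepsilon-\frac{\mu}{\mu-\lambda}\,u^j_\delta\Bigr|^2\to0 .
\end{equation}

Next let $\varphi\in C^\infty(\overline\Omega)$. Modify it on the part $Q_{2\delta'}$ of each cell, so that it equals $\varphi(x_j)$ on $Q_{\delta'}$ and its gradient stays bounded. The modified functions $v$ are bounded in $\|\cdot\|_\delta$ and converge to $\varphi$ in $H^1(\Omega)$. Moreover, $W\to1$ uniformly on the support of $\nabla v$. By \eqref{etrace} and approximation of $u^{(0)}$ by smooth functions, $c\sum u^j_\delta\varphi(x_j)\to\int_\Gamma\sigma u^{(0)}\varphi$. So by \eqref{espring} the expression \eqref{eform} converges to
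\[
\int_\Omega\nabla u^{(0)}\cdot\nabla\varphi-\lambda\int_\Omega u^{(0)}\varphi-\int_\Gamma(\beta+\sigma f_\mu(\lambda))u^{(0)}\varphi .
\]
Hence $P_{\beta+\sigma f_\mu}u^{(0)}=h$.

Suppose finally that $u^{(0)}=0$. Then $u\to0$ in $L_2(\Omega)$ and in $L_2(\Gamma)$. By \eqref{etrace} and \eqref{espring} one has $c\sum|u^j_\varepsilon|^2\to0$. So $\int_\Omega w^2|u|^2\to0$ by Lemma~\ref{lcell}(a) and (b). Testing the equation with $\overline u$ now gives $\|u\|_\delta\to0$. By Lemma~\ref{lsubst} the family $\beta_\delta$ is good for small $\delta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Take the good family of Lemma~\ref{lpositive} and apply Proposition~\ref{pspike} to one $\mu\in\Xi$. This removes the term $\sigma_\mu f_\mu$, changes the static part, and multiplies the remaining $\sigma_{\mu'}$ by a positive function. So the step can be repeated until we reach a static good family. By Lemma~\ref{lsubst}(b) with $w_n=1$, mollification gives a static good family $\beta$ with values in $C_c^\infty(\Sigma)$.

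Since $\beta$ is good, there is a $t\in T$ such that $P_\beta(t,\cdot)$ has type $J$ on $\Pi$. This function is affine in $\lambda$. Its Jordan chains at $z$ are given by $P_\beta(t,z)\varphi_l=\varphi_{l-1}$, where $\varphi_{-1}=0$ and the right hand side acts by integration over $\Omega$. This says exactly that $\varphi_l\in\dom A_{\beta(t)}$ and $(A_{\beta(t)}-z)\varphi_l=\varphi_{l-1}$. So the coefficient $\beta(t)$ satisfies (a) and (b).
\end{proof}

\section{A variation}\label{S5}

The construction takes place near $\Sigma$, so the operator may be changed elsewhere. The following version applies to unstable linear reaction-diffusion equations.

\begin{theorem}
Let $V\in C^\infty(\overline\Omega)$ be real valued and constant in a neighbourhood in $\overline\Omega$ of some point of $\Sigma$. Then Theorem~\ref{main} holds with $A_\beta$ replaced by $A_\beta+V$.
\end{theorem}

\begin{proof}
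After shifting $\lambda$ and shrinking $\Sigma$, we may assume that $V$ vanishes near $\overline\Sigma$. The operator $A_b+V$ is self-adjoint and has the unique continuation property, and its Dirichlet-to-Neumann map has the same principal symbol as before. So the properties of $H$, Lemma~\ref{lmatrix} and Proposition~\ref{pgood} are unchanged. The form \eqref{eground} acquires the term $\int_\Omega Vw^2uv$. All weights $w$ that we used tend to $1$ uniformly on $\supp V$. Hence this term is uniformly bounded on $L_2(\Omega)$ and passes to the limit in each application of Lemma~\ref{lsubst}.
\end{proof}

\end{document}
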